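\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,right=2.5cm,top=2.5cm,bottom=2.5cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Pn}{\mathbf{P}_n}
\newcommand{\hp}{\widehat{\mathbb{P}}}
\newcommand{\he}{\widehat{\mathbb{E}}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Sib}{\mathcal{S}}
\newcommand{\tr}{\mathfrak{t}}
\newcommand{\tp}{\widetilde{\psi}}
\newcommand{\indi}{\mathbf{1}}
\newcommand{\ud}{\,\mathrm{d}}

\begin{document}

\title[Three particles determine the coalescent structure]{Three particles determine the universal coalescent structure of branching trees in varying environments}
\author{Claude}
\date{Autonomous unpublished manuscript}

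\begin{abstract}
Harris, Palau and Pardo showed that the genealogy of $k$ particles sampled from a regular critical Galton-Watson process in a varying environment has a universal limit. We characterise this universality class among processes whose offspring laws depend both on the generation and on an arbitrary type. We assume that individual particles are asymptotically negligible, but require no moments, no mixing and no limit law for the population size. The limit theorem then holds for every $k$ if and only if it holds for $k=3$, and if and only if an additive functional of one spine has an explicit limit. When mergers are binary, a single equation between two five-particle probabilities is equivalent to Kingman's ranked topology for every $k$, and it forces the universal law of the split times up to a random time change. The numbers three and five are optimal. We also extend the original theorem, with the same explicit time change, to general type spaces.
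\end{abstract}

\maketitle

\noindent{\sc Key words and phrases}: multitype branching processes, varying environments, sample genealogy, Kingman's coalescent, spines.

\noindent MSC 2020 subject classifications: 60J80, 60J90, 60F05.

\section{Introduction and main results}

This paper concerns the family tree of $k\geq2$ particles sampled uniformly from a late generation of a branching population. For a regular critical Galton-Watson process in a varying environment (GWVE), Harris, Palau and Pardo \cite{HPP} proved that this tree converges, after a deterministic time change, to the limit found in constant environment by Harris, Johnston and Roberts \cite{HJR}. Their proof starts from Yaglom's theorem and uses that all particles of a generation reproduce alike. Our aim is to determine exactly when their conclusion holds, in populations where reproduction may also depend on a heritable type.

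Let $E$ be a standard Borel space of types. An \emph{environment} is a sequence of probability kernels $q_m$ from $E$ to $\bigcup_{l\geq0}E^l$. We start from one particle $\varnothing$ of a given type. A particle of type $x$ in generation $m-1$ draws the list of the types of its children from $q_m(x,\cdot)$, independently of the others. Let $Z_n$ be the size of generation $n$, and suppose that $\p(Z_n>0)>0$. For a particle $v$, we write $\p_v$ for the law of a fresh process started from a particle with the type and generation of $v$. Except in Theorem \ref{regular}, the type space, the environment and the initial type may all depend on $n$.

Conditionally on $Z_n\geq k$, draw $k$ particles from generation $n$ uniformly without replacement. For $1\leq i\leq k-1$, let $\psi_i$ be the first generation in which the sample has more than $i$ ancestors. Let $(\tp_1,\dots,\tp_{k-1})$ list these \emph{split times} in uniformly random order. When they are distinct, the sample defines a \emph{ranked topology} $\mathcal H$, that is, a binary tree with leaves $1,\dots,k$ together with the chronological order of its internal nodes. Kingman's coalescent gives all ranked topologies the same probability
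\[
p_k=\frac{2^{k-1}}{k!\,(k-1)!}.
\]

A \emph{clock} is a sequence of non-decreasing maps $r_n:\{0,\dots,n\}\to[0,1]$, with $r_n(0)=0$ and $r_n(n)=1$, whose largest increment tends to zero. Its inverse is $\tau_n(t)=\max\{m:r_n(m)\leq t\}$. For $t_1,\dots,t_{k-1}\in[0,1]$, put
\begin{align*}
\Psi_k(t_1,\dots,t_{k-1})&=\int_0^\infty\frac{k}{(1+\lambda)^2}\prod_{i=1}^{k-1}\Big(1-\frac1{1+\lambda(1-t_i)}\Big)\ud\lambda\\
&=k\int_0^1\prod_{i=1}^{k-1}\frac{y(1-t_i)}{1-yt_i}\ud y .
\end{align*}
We say that $(\mathrm U_k)$ holds if, for every ranked topology $H$ and all $t_i\in(0,1)$,
\begin{equation}\tag{$\mathrm U_k$}
\p\big(\mathcal H=H,\ \tp_i>\tau_n(t_i)\text{ for all }i\mid Z_n\geq k\big)\longrightarrow p_k\Psi_k(t_1,\dots,t_{k-1}).
\end{equation}
Theorem 1.1 of \cite{HPP}, in which $\psi_i-1$ is called $B_i^k(n)$, states that $(\mathrm U_k)$ holds for all $k$ for a regular critical GWVE with one type.

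Our standing hypothesis is a weak form of criticality. Let $\Q$ be the law of the tree given $Z_n>0$, together with a uniform particle $U$ of generation $n$ and an independent standard exponential variable $\mathbf e$. The ancestors $U_0,\dots,U_n=U$ form the \emph{spine}. Let $\Sib_m$ be the set of siblings of $U_m$, excluding $U_m$ itself. We assume that, in $\Q$-probability,
\begin{equation}\label{N}\tag{N}
Z_n\to\infty\quad\text{and}\quad \max_{m\leq n}\max_{v\in\Sib_m}\ \p_v(Z_n>z)\big|_{z=\epsilon Z_n}\to0\quad\text{for every }\epsilon>0 .
\end{equation}
Thus no single sibling has an appreciable chance of founding a family comparable to the observed population. By Markov's inequality, \eqref{N} holds whenever the surviving population is much larger than the mean progeny of any one particle. For instance, if all offspring means are one, it reduces to $Z_n\to\infty$.

Finally, put $\theta=\mathbf e/Z_n$. Keeping this value of $\theta$ fixed inside $\e_v$, define
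\begin{equation}\label{defA}
w(v)=\frac{\theta\,\e_v[Z_ne^{-\theta Z_n}]}{\e_v[e^{-\theta Z_n}]},\qquad A_m=\frac12\sum_{j=1}^m\sum_{v\in\Sib_j}w(v).
\end{equation}
These quantities are finite without any moment assumption.

\begin{theorem}\label{three}\emph{\textbf{Three particles suffice.}}
Assume \eqref{N} and fix a clock. The following are equivalent.
\begin{enumerate}
\item[(i)] $(\mathrm U_3)$ holds.
\item[(ii)] $(\mathrm U_k)$ holds for every $k\geq2$.
\item[(iii)] Under $\Q$, in the sense of finite-dimensional distributions,
\[
\big(A_{\tau_n(t)}\big)_{t\in[0,1]}\longrightarrow\Big(\frac{V(1-V)t}{1-Vt}\Big)_{t\in[0,1]},\qquad V\text{ uniform on }(0,1).
\]
\end{enumerate}
\end{theorem}

The ranked topology of three particles is uniform by exchangeability. So the theorem says that the joint law of two split times determines all the times and topologies. Conversely, the topology determines the times up to the choice of a clock, which may now be random. By a \emph{random clock} we mean random maps $R_n$ as above whose largest increment tends to zero in probability.

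For a sample of five particles, let $\mathrm{cat}_n$ be the probability that the tree is a caterpillar, that is, it is binary and every split detaches a single particle. Let $\mathrm{int}_n$ be the probability that it is \emph{interlaced}: the first split separates a triple from a pair, and the pair splits strictly between the two splits of the triple. For Kingman's coalescent these probabilities are $1/3$ and $1/6$.

\begin{theorem}\label{five}\emph{\textbf{The topology determines the times.}}
Assume \eqref{N}, and that the tree of three sampled particles is binary with probability tending to one. Then $\liminf_n(\mathrm{cat}_n-2\,\mathrm{int}_n)\geq0$, and the following are equivalent.
\begin{enumerate}
\item[(a)] $\mathrm{cat}_n-2\,\mathrm{int}_n\to0$.
\item[(b)] For every $k$, the ranked topology converges in law to Kingman's.
\item[(c)] There is a random clock such that, for every $k$ and $H$, uniformly in $m_1,\dots,m_{k-1}\in\{0,\dots,n\}$,
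\begin{multline}\label{randomclock}
\p\big(\mathcal H=H,\ \tp_i>m_i\text{ for all }i\mid Z_n\geq k\big)\\
=p_k\,\e\big[\Psi_k(R_n(m_1),\dots,R_n(m_{k-1}))\big]+o(1).
\end{multline}
\end{enumerate}
\end{theorem}

Behind Theorem \ref{three} is a more general fact, which does not require the three-particle limit to be known.

\begin{theorem}\label{analytic}\emph{\textbf{Analytic limits are universal.}}
Assume \eqref{N}. Suppose that, for $k=3$ and some clock, $(r_n(\tp_1),r_n(\tp_2))$ converges in law to a pair having a real-analytic density on $(0,1)^2$. Then statements \textup{(a)--(c)} of Theorem \ref{five} hold.
\end{theorem}

\begin{proposition}\label{sharp}\emph{\textbf{Optimality.}}
\begin{enumerate}
\item[(1)] There are processes satisfying \eqref{N} and $(\mathrm U_2)$ whose ranked topology converges to Kingman's for $k\leq4$ but not for $k=5$.
\item[(2)] There are processes, with $Z_n\to\infty$ given survival, which satisfy $(\mathrm U_3)$ but not $(\mathrm U_4)$. Hence the second half of \eqref{N} cannot be dropped from Theorem \ref{three}.
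\end{enumerate}
\end{proposition}

We turn to explicit conditions, for an environment which does not depend on $n$. Let $\chi_m(x)$ be the number of children under $q_m(x,\cdot)$, assumed to have positive mean and finite variance. Let $h_{m,n}(x)$ be the mean number of descendants in generation $n$ of a particle of type $x$ in generation $m$. Set
\[
\mu_n=\e[Z_n],\qquad \rho_n=\frac{\e[Z_n(Z_n-1)]}{\mu_n^2},\qquad a_n=\frac{\mu_n\rho_n}2 .
\]
We impose Kersting's regularity condition \cite{K20} uniformly in the type: for every $\epsilon>0$ there is $c_\epsilon<\infty$ such that each $\chi=\chi_m(x)$ satisfies
\begin{equation}\label{star}\tag{$\star$}
\e\big[\chi^2;\ \chi>c_\epsilon(1+\e[\chi])\big]\leq\epsilon\,\e\big[\chi^2;\ \chi\geq2\big].
\end{equation}
We also ask that types be comparable. Writing $s_m(x)=\e[\chi_m(x)(\chi_m(x)-1)]$, this means that for some $C$, all $m\leq n$ and all $x,y$,
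\begin{equation}\label{B}\tag{B}
h_{m,n}(x)\leq Ch_{m,n}(y),\qquad s_m(x)\leq Cs_m(y).
\end{equation}
Put $\gamma_m=\mu_{m-1}\mu_m^{-2}\sup_xs_m(x)$ and $\kappa_n=\sum_{m=1}^n\gamma_m$. For one type, $\kappa_n=\rho_n$. Let $\pi_{j,m}(x,\cdot)$ be the mean measure of the types in generation $m$ descending from type $x$ in generation $j$, normalised to a probability. Let $d_{j,m}$ be the supremum over $x,y$ of the total variation distance between $\pi_{j,m}(x,\cdot)$ and $\pi_{j,m}(y,\cdot)$. Our last condition is that types are forgotten over macroscopic times, at no prescribed rate:
\begin{equation}\label{M}\tag{M}
\lim_{m\to\infty}\sup\{d_{j,m}:\ \kappa_j\leq(1-\epsilon)\kappa_m\}=0\quad\text{for every }\epsilon\in(0,1).
\end{equation}

\begin{theorem}\label{regular}\emph{\textbf{Regular critical processes with general types.}}
Assume \eqref{star}, \eqref{B} and \eqref{M}, and that $\rho_n\to\infty$ and $a_n\to\infty$. Then \eqref{N} holds, and $(\mathrm U_k)$ holds for every $k\geq 2$ with
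\[
\tau_n(t)=\max\{m\leq n:\ \rho_m\leq t\rho_n\}.
\]
\end{theorem}

For one type, \eqref{B} and \eqref{M} are void and Theorem \ref{regular} is Theorem 1.1 of \cite{HPP}. That theorem is not used in its proof.

Let us compare these results with earlier work. The time change $\rho_m/\rho_n$ is due to Kersting \cite{K22}, who used it for the reduced tree. Boenkost, Foutel-Rodier and Schertzer \cite{BFS} obtained the universal genealogy for nearly critical single-type GWVEs under a Lindeberg-type condition. In constant environment, it was found for irreducible processes with finitely many types by Angtuncio Hern\'andez, Harris and Pardo \cite{AHP}. For critical branching Markov processes, see \cite{HHKP} on pairs of particles and \cite{HP} on the whole tree. Dolgopyat, Hebbar, Koralov and Perlman \cite{DHKP} proved Yaglom's theorem for finitely many types in a varying environment. The genealogical results in these works give sufficient conditions, based on moment bounds and, when there are types, on ergodicity. Theorems \ref{three} and \ref{five} give necessary and sufficient conditions and use neither. We obtain no rates of convergence. Nor do we treat limits with multiple mergers, which occur for heavy-tailed offspring \cite{HJP} (see \cite{CHPP} for the corresponding Yaglom limit in varying environments).

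Our approach uses one spine, in the manner of \cite{LPP}, in place of $k$. Discounting, and its removal by integration over $\theta$, come from \cite{HPP,HJP} and from the Poissonisation of \cite{JL}. The main point is that the law of the split times of three particles is, asymptotically, the second moment kernel of $A$. A process with an analytic kernel is determined by any initial segment, a classical fact (see \cite{Bel}). So the whole path of $A$ can be predicted almost at time zero, and then all subtrees branch according to the same path. This makes the split times a mixture of independent variables, as in \cite{HJR,Lam}, and sampling consistency identifies the mixture. For Theorem \ref{five}, predictability comes from a sum-of-squares identity related to Lehmann's two-sample statistic \cite{Leh}. That small samples can force all larger ones is reminiscent of quasi-random graphs \cite{CGW}.

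Section 2 expresses sample trees in terms of one spine. Section 3 finds their scaling limits when $A$ can be predicted. Theorems \ref{three}--\ref{analytic} are proved in Section 4, Theorem \ref{regular} in Section 5, and Proposition \ref{sharp} in the Appendix.

\section{Branching trees with one spine}

We write $Z=Z_n$, $\ell(v)=\e_v[e^{-\theta Z}]$ and $\Delta A_m=A_m-A_{m-1}$. We regard $\Delta A$ as a measure on $\{1,\dots,n\}$, and use $\Q[\cdot]$ for expectations. In Sections 2--4 we assume \eqref{N}, and $\Pn$ refers to sampling \emph{with} replacement given $Z>0$. Since $Z\to\infty$, this changes the law of a sample of fixed size by $o(1)$ in total variation.

\subsection{The spine decomposition}
Let $\F_m$ be generated by $\theta$, by $U_0,\dots,U_m$, and by the lists of types of the children of $U_0,\dots,U_{m-1}$. The process $A$ is adapted. For $\theta>0$ and a particle $v$ with $\p_v(Z>0)>0$, define a law on trees $T$ with a marked particle $U$ by
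\[
\Q_v^\theta[F(T,U)]=\frac{\e_v\big[e^{-\theta Z}\sum_{|u|=n}F(T,u)\big]}{\e_v[Ze^{-\theta Z}]} .
\]
Under $\Q_v^\theta$, we define $A$ by \eqref{defA}, setting it to zero up to the generation of $v$.

\begin{lemma}\label{spine}
The following hold under $\Q$. The first two also hold under each $\Q^\theta_v$.
\begin{enumerate}
\item[(1)] Given $\F_m$, the subtrees rooted at $U_m$ and at the particles of $\Sib_1,\dots,\Sib_m$ are independent. The first, marked by $U$, has law $\Q^\theta_{U_m}$. The subtree rooted at a sibling $v$ has law $e^{-\theta Z}\p_v/\ell(v)$.
\item[(2)] Let $G(u,v)\geq0$ be a function of two children of $U_{m-1}$, which may also depend on $\F_{m-1}$ and on the types of all these children. Then
\begin{equation}\label{sym}
\Q\Big[\sum_{v\in\Sib_m}w(v)G(U_m,v)\Big]=\Q\Big[\sum_{v\in\Sib_m}w(v)G(v,U_m)\Big].
\end{equation}
\item[(3)] The variables $A_n$ and $M_k:=\max_m\Q[\mathbf e^{k-1}\mid\F_m]$ are bounded in every $L^p$, $p<\infty$, uniformly in $n$.
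\end{enumerate}
\end{lemma}

\begin{proof}
Given the tree, $U$ takes each value with probability $1/Z$ and $\theta$ has density $Ze^{-\theta Z}$. Thus the law of $(T,U,\theta)$ is proportional to $e^{-\theta Z}\p(\mathrm dT)\ud\theta$ times counting measure in $U$. The weight $e^{-\theta Z}$ factorises over the subtrees in (1), so (1) follows from the branching property.

Likewise, given $\F_{m-1}$ and the children of $U_{m-1}$, the spine follows the child $u$ with probability proportional to $\e_u[Ze^{-\theta Z}]\prod_{v\neq u}\ell(v)$, hence to $w(u)$. Both sums in \eqref{sym} therefore have conditional expectation $\sum_{u\neq v}w(u)w(v)G(u,v)/\sum_uw(u)$.

By (1), $2A_n=\Q[\theta(Z-1)\mid\F_n]\leq\Q[\mathbf e\mid\F_n]$. Now (3) follows from the inequalities of Jensen and Doob.
\end{proof}

We shall repeatedly use that a sequence which is bounded in every $L^p$ and tends to zero in probability does so in every $L^p$.

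\subsection{Sample trees}
Let $\tr$ be an unranked binary tree with $k$ labelled leaves. Consider a $k$-tuple of distinct particles of generation $n$ whose genealogy is $\tr$. Each of the $k-1$ internal nodes has a \emph{time}, namely the first generation in which its two lineages are apart. For $\Lambda\subset\{1,\dots,n\}^{k-1}$, let $N_\tr(\Lambda)$ be the number of such tuples whose times lie in $\Lambda$. Define a measure $X_\tr(v)$ by
\[
X_\tr(v)(\Lambda)=\frac{\theta^{k-1}\e_v[N_\tr(\Lambda)e^{-\theta Z}]}{\e_v[Ze^{-\theta Z}]}.
\]
Particles for which the denominator vanishes have $w(v)=0$ and are omitted from all sums. For $k=1$, $X_\tr(v)$ is the unit mass on a one-point space. We write $|\nu|$ for the total mass of a measure $\nu$.

\begin{lemma}\label{recursion}
We have $|X_\tr(U_m)|\leq M_k$ and
\begin{equation}\label{sample}
\Pn(\text{the tree is }\tr\text{ with times in }\Lambda)=\frac{\Q[X_\tr(\varnothing)(\Lambda)]}{(k-1)!}.
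\end{equation}
Let $\tr',\tr''$ be the two subtrees at the root of $\tr$, and let $\Lambda_j$ be the section of $\Lambda$ in which the root has time $j$. Then
\begin{equation}\label{rec}
X_\tr(U_m)(\Lambda)=\Q\Big[\sum_{j>m}\sum_{v\in\Sib_j}w(v)\big(X_{\tr'}(U_j)\otimes X_{\tr''}(v)\big)(\Lambda_j)\ \Big|\ \F_m\Big].
\end{equation}
If $\tr$ is a caterpillar, then for $j_1<\dots<j_{k-1}$,
\begin{equation}\label{caterpillar}
X_\tr(v)(\{(j_1,\dots,j_{k-1})\})=2^{k-1}\Q_v^\theta[\Delta A_{j_1}\cdots\Delta A_{j_{k-1}}].
\end{equation}
\end{lemma}

\begin{proof}
Fix a label $i$. Then $X_\tr(v)(\Lambda)$ is the $\Q^\theta_v$-expectation of $\theta^{k-1}$ times the number of tuples counted by $N_\tr(\Lambda)$ whose $i$th member is $U$. There are at most $Z^{k-1}$ of these, which gives the bound. Moreover,
\[
\Q[X_\tr(\varnothing)(\Lambda)]=\Q[\theta^{k-1}N_\tr(\Lambda)/Z]=(k-1)!\,\e[N_\tr(\Lambda)/Z^k\mid Z>0],
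\]
which is \eqref{sample}. For \eqref{rec}, take $i$ in $\tr'$. If the root has time $j$, the members in $\tr'$ descend from $U_j$ and those in $\tr''$ from one $v\in\Sib_j$. Condition on $\F_j$ and use Lemma \ref{spine}(1). The same recursion holds under $\Q_v^\theta$, and iterating it with $\tr''$ a single leaf gives \eqref{caterpillar}.
\end{proof}

\begin{lemma}\label{binary}
The tree of three sampled particles is binary with probability tending to one if and only if
\begin{equation}\label{jumps}
\max_m\Delta A_m\longrightarrow0\quad\text{in $\Q$-probability}.
\end{equation}
In that case the same is true for every sample size, and for $k=3$, uniformly in $J,J'\subset\{1,\dots,n\}$,
\begin{equation}\label{kernel}
\Pn(\tp_1\in J,\ \tp_2\in J')=3\,\Q[\Delta A(J)\,\Delta A(J')]+o(1).
\end{equation}
\end{lemma}

\begin{proof}
Since $xe^{-x}\leq1-e^{-x}$, we have $w(v)\leq(1-\ell(v))/\ell(v)$. Also $1-\ell(v)\leq\theta z+\p_v(Z>z)$ for every $z\geq0$. Taking $z=\epsilon Z$, so that $\theta z=\epsilon\mathbf e$, we see from \eqref{N} that $w^*:=\max_m\max_{v\in\Sib_m}w(v)\to0$ in probability.

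As in Lemma \ref{recursion}, the probability that three lineages separate simultaneously is
\[
\frac12\Q\Big[\sum_m\sum_{v\neq v'\in\Sib_m}w(v)w(v')\Big]=2\,\Q\Big[\sum_m(\Delta A_m)^2\Big]+O\big(\Q[w^*A_n]\big).
\]
The error tends to zero, and $(\max_m\Delta A_m)^2\leq\sum_m(\Delta A_m)^2\leq A_n\max_m\Delta A_m$. This proves the equivalence. A non-binary tree contains a non-binary triple, which deals with larger samples.

There are three labelled binary trees with three leaves. By \eqref{sample} and \eqref{caterpillar}, the ordered times equal $j<l$ with probability $6\,\Q[\Delta A_j\Delta A_l]$. The diagonal is negligible, so \eqref{kernel} follows.
\end{proof}

\section{Scaling limits when the spine functional can be predicted}

Write $\|\cdot\|_\infty$ for the maximum over $0\leq m\leq n$. Throughout this section we assume \eqref{jumps} and the following property: there are $(\F_m)$-stopping times $\sigma=\sigma_n\leq n$ such that
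\begin{equation}\label{P}\tag{P}
\Q\big[A_\sigma+\|A-\bar A\|_\infty\big]\longrightarrow0,\qquad\text{where }\bar A_m=\Q[A_m\mid\F_\sigma].
\end{equation}

\begin{proposition}\label{mixture}
For every $k$, the split times are distinct with probability tending to one. For each ranked topology $H$, uniformly over intervals $J_1,\dots,J_{k-1}$,
\begin{multline}\label{ordered}
\Pn(\mathcal H=H,\ \psi_i\in J_i\text{ for all }i)\\
=\frac{2^{k-1}}{(k-1)!}\Q\Big[\sum_{j_1<\dots<j_{k-1},\ j_i\in J_i}\Delta A_{j_1}\cdots\Delta A_{j_{k-1}}\Big]+o(1).
\end{multline}
Consequently, uniformly in $m_1,\dots,m_{k-1}$,
\begin{equation}\label{mix}
\Pn(\mathcal H=H,\ \tp_i>m_i\text{ for all }i)=p_k\,k\,\Q\Big[\prod_{i=1}^{k-1}(A_n-A_{m_i})\Big]+o(1).
\end{equation}
\end{proposition}

\begin{proof}
Let $\mathcal L$ be the class of subsets of the spaces $\{1,\dots,n\}^d$ which meet every line parallel to an axis in an interval, possibly empty. It is closed under intersections and sections. For a signed measure, put $\|\nu\|=\sup_{\Lambda\in\mathcal L}|\nu(\Lambda)|$. By Fubini's theorem, positive measures satisfy
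\begin{equation}\label{tensor}
\|\nu_1\otimes\nu_2-\nu_1'\otimes\nu_2'\|\leq|\nu_1|\,\|\nu_2-\nu_2'\|+\|\nu_1-\nu_1'\|\,|\nu_2'|.
\end{equation}
Also $\|\Delta A-\Delta\bar A\|\leq2\|A-\bar A\|_\infty$.

For a tree $\tr$ with $k$ leaves, let $O^m_\tr\in\mathcal L$ be the set of times for which the root comes after $m$ and every other internal node comes strictly after its parent. Let $\Pi^m_\tr$ be the restriction of $(2\Delta\bar A)^{\otimes(k-1)}$ to $O^m_\tr$. We claim that
\begin{equation}\label{induction}
\epsilon_\tr:=\max_{\sigma\leq m\leq n}\|X_\tr(U_m)-\Pi^m_\tr\|\longrightarrow0\quad\text{in every }L^p.
\end{equation}
Since $\epsilon_\tr\leq M_k+(2\bar A_n)^{k-1}$, convergence in probability is enough.

For a single leaf, $\epsilon_\tr=0$. Suppose that \eqref{induction} holds for the subtrees $\tr',\tr''$, which have $k',k''$ leaves. Put
\[
\Gamma=\sum_{j>\sigma}\sum_{v\in\Sib_j}w(v)\big\|X_{\tr'}(U_j)\otimes X_{\tr''}(v)-\Pi^j_{\tr'}\otimes\Pi^j_{\tr''}\big\|.
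\]
The event $\{j>\sigma\}$ belongs to $\F_{j-1}$, and on it $\bar A$ is $\F_{j-1}$-measurable. So \eqref{sym} transfers the induction hypothesis from the spine to its siblings:
\[
\Q\Big[\sum_{j>\sigma}\sum_{v\in\Sib_j}w(v)\|X_{\tr''}(v)-\Pi^j_{\tr''}\|^2\Big]\leq\Q[2A_n\epsilon_{\tr''}^2].
\]
By \eqref{tensor} and the Cauchy-Schwarz inequality,
\[
\Q[\Gamma]\leq\Q[2A_nM_{k'}^2]^{1/2}\,\Q[2A_n\epsilon_{\tr''}^2]^{1/2}+\Q\big[2A_n\epsilon_{\tr'}(2\bar A_n)^{k''-1}\big]\longrightarrow0.
\]
Replacing $X_{\tr'}(U_j)\otimes X_{\tr''}(v)$ by $\Pi^j_{\tr'}\otimes\Pi^j_{\tr''}$ turns the double sum in \eqref{rec} into $\big(2\Delta A\otimes(2\Delta\bar A)^{\otimes(k-2)}\big)(\Lambda\cap O^m_\tr)$. Hence, on $\{\sigma\leq m\}$,
\[
\|X_\tr(U_m)-\Pi^m_\tr\|\leq\Q\big[\Gamma+4\|A-\bar A\|_\infty(2\bar A_n)^{k-2}\mid\F_m\big].
\]
Doob's maximal inequality now proves \eqref{induction}.

Next take $m=0$ in \eqref{rec}. By the Cauchy-Schwarz inequality and \eqref{sym}, the terms with $j\leq\sigma$ have total expectation at most $\Q[2A_\sigma M_{k'}^2]^{1/2}\Q[2A_\sigma M_{k''}^2]^{1/2}$, which tends to zero. The other terms have expectation $\Q[X_\tr(U_\sigma)(\Lambda)]$. Apply \eqref{induction}, then replace $\bar A$ by $A$ using \eqref{tensor}, and finally replace $O^\sigma_\tr$ by $O^0_\tr$ using $A_\sigma\to0$. By \eqref{sample}, uniformly in $\Lambda\in\mathcal L$,
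\[
\Pn(\text{the tree is }\tr\text{ with times in }\Lambda)=\frac{2^{k-1}}{(k-1)!}\Q\big[(\Delta A)^{\otimes(k-1)}(\Lambda\cap O^0_\tr)\big]+o(1).
\]

The set on which two given coordinates agree belongs to $\mathcal L$, and has vanishing weight by \eqref{jumps}. Together with Lemma \ref{binary}, this shows that the split times are asymptotically distinct. Prescribing the order of the coordinates and an interval for each also defines a set in $\mathcal L$, which gives \eqref{ordered}. Averaging over the $(k-1)!$ permutations and using \eqref{jumps} again gives \eqref{mix}.
\end{proof}

Formula \eqref{mix} represents the split times as a mixture of independent variables. We now show that consistency in $k$ leaves only the clock undetermined. On $\{0<A_n<1\}$, define
\begin{equation}\label{defR}
R_n(m)=\frac{A_m}{A_n(1-A_n+A_m)},\quad\text{so that}\quad A_m=\frac{A_n(1-A_n)R_n(m)}{1-A_nR_n(m)}.
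\end{equation}
Off this event, put $R_n(m)=m/n$.

\begin{proposition}\label{identify}
The variable $A_n$ converges in law to a uniform variable on $(0,1)$. The maps $R_n$ form a random clock, and \eqref{randomclock} holds.
\end{proposition}

\begin{proof}
Summing \eqref{mix} over $H$, with all $m_i=0$, gives $k\,\Q[A_n^{k-1}]\to1$. By the method of moments, $A_n$ is asymptotically uniform. With \eqref{jumps}, this shows that $R_n$ is a random clock.

Write $B_i=A_n-A_{m_i}$. We first show that
\begin{equation}\label{consistent}
\Q\Big[\Big(k-2A_n-\sum_{i=1}^{k-1}B_i\Big)\prod_{i=1}^{k-1}B_i\Big]\longrightarrow0 ,\qquad k\geq1,
\end{equation}
uniformly in the $m_i$. The case $k=1$ has just been proved. For $k\geq2$, order the two branches at each node of the sample tree by a fair coin. This orders the leaves, and each of the $k-1$ gaps between consecutive leaves carries one split time. A ranked topology together with the coins corresponds bijectively to an order of the leaves together with a ranking of the gaps. The right side of \eqref{ordered} does not depend on $H$. Therefore the probability that the leaves are in a given order, and that the $i$th gap exceeds $m_i$ for all $i$, is $k\,\Q[\prod_iB_i]/k!+o(1)$.

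Apply this to a sample of size $k+1$, and delete the leaf labelled $k+1$. What remains is a sample of size $k$ with fair coins. If the deleted leaf is at one of the two ends, an end gap disappears. Otherwise two adjacent gaps are replaced by their minimum. Summing over the $k+1$ positions of this leaf gives
\[
k\,\Q\Big[\prod_iB_i\Big]=2\,\Q\Big[A_n\prod_iB_i\Big]+\sum_{l=1}^{k-1}\Q\Big[B_l\prod_iB_i\Big]+o(1),
\]
which is \eqref{consistent}.

Now fix $d\geq1$ and arbitrary sequences $m_1,\dots,m_d$. Pass to a subsequence along which $(A_n,B_1,\dots,B_d)$ converges in law to $(b_0,\dots,b_d)$. The limit lies in $K=\{0\leq b_i\leq b_0\leq1\}$, the variable $b_0$ is uniform, and all moments converge. Let
\[
Lf=\sum_{i=0}^db_i(1-b_i)\partial_if+(1-2b_0)f.
\]
In \eqref{consistent} the $m_i$ may be repeated or equal to zero. So \eqref{consistent} says that $\e[Lf]=0$ for every monomial $f$. By polynomial approximation in $C^1$, the same holds for every $f$ which is smooth near $K$.

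The functions
\[
T_i=1-\frac{b_i(1-b_0)}{b_0(1-b_i)},\qquad 1\leq i\leq d,
\]
are annihilated by the vector field $\sum_ib_i(1-b_i)\partial_i$. Take $f=g(T)\phi(b_0)/(b_0(1-b_0))$, where $g$ is smooth and $\phi\in C_c^\infty(0,1)$. Then $Lf=g(T)\phi'(b_0)$, so $\e[g(T)\phi'(b_0)]=0$. Thus $y\mapsto\e[g(T)\mid b_0=y]$ has zero distributional derivative, and $T$ is independent of $b_0$.

Since $b_i=b_0(1-T_i)/(1-b_0T_i)$, we obtain
\[
(d+1)\,\e[b_1\cdots b_d]=\e[\Psi_{d+1}(T_1,\dots,T_d)].
\]
Moreover, $T$ is the limit in law of $(R_n(m_i))_{i\leq d}$, and $\Psi_{d+1}$ is continuous. In view of \eqref{mix}, this proves \eqref{randomclock} along the subsequence. Every subsequence has a further subsequence of this kind and the $m_i$ were arbitrary, so \eqref{randomclock} holds uniformly.
\end{proof}

\section{Proofs of Theorems \ref{three}, \ref{five} and \ref{analytic}}

\begin{proof}[Proof of Theorem \ref{analytic}]
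Let $f$ be the limiting density. The limit does not charge the diagonal, so Lemma \ref{binary} gives \eqref{jumps} and \eqref{kernel}. It suffices to prove \eqref{P}. Indeed, Proposition \ref{identify} then gives (c), which implies (b) and (a).

Fix $\delta\in(0,1/2)$ and put $\sigma=\tau_n(\delta)$ and $x^n_t=A_{\tau_n(t)}-A_\sigma$. By \eqref{kernel},
\[
\Q[x_s^nx_t^n]\longrightarrow K(s,t):=\frac13\int_\delta^s\int_\delta^tf,\qquad s,t\in(0,1).
\]
The kernel $K$ is real-analytic and positive semidefinite. Choose vectors $x_t$ in a Hilbert space with $\langle x_s,x_t\rangle=K(s,t)$. Since $K$ is smooth, the difference quotients of $x$ are Cauchy. So $x$ is differentiable, and its derivative has kernel $\partial_1\partial_2K$. By iteration and Cauchy's estimates, $x$ is smooth and
\[
\|x^{(j)}_t\|^2=\partial_1^j\partial_2^jK(t,t)\leq C^{2j+2}(j!)^2,
\]
locally uniformly in $t$. Hence $t\mapsto\langle z,x_t\rangle$ is real-analytic for every vector $z$. If it vanishes on $(0,\delta)$, it vanishes on $(0,1)$. It follows that every $x_t$ lies in the closed span of $\{x_s:s<\delta\}$.

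Given $t\in(0,1)$ and $\epsilon>0$, we can therefore find finitely many $c_i$ and $s_i<\delta$ with
\[
\lim_n\Q\Big[\Big(x^n_t-\sum_ic_ix^n_{s_i}\Big)^2\Big]<\epsilon .
\]
The variables $A_\sigma$ and $x^n_{s_i}$ are $\F_\sigma$-measurable. Thus $A_{\tau_n(t)}-\bar A_{\tau_n(t)}\to0$ in $L^2$.

To make this uniform, take a grid $\delta=t_0<\dots<t_l=1-\delta$. Both $A$ and $\bar A$ are non-decreasing, and they agree up to time $\sigma$. Therefore
\[
\Q\big[\|A-\bar A\|_\infty\big]\leq\Q\Big[\sum_{i=1}^l(x^n_{t_i}-x^n_{t_{i-1}})^2\Big]^{1/2}+2\,\Q[A_n-A_{\tau_n(1-\delta)}]+o(1).
\]
The expectation under the square root tends to a third of the integral of $f$ over $\bigcup_i(t_{i-1},t_i]^2$. This vanishes as the grid is refined. By \eqref{kernel}, the limits of $\Q[A_\sigma^2]$ and $\Q[(A_n-A_{\tau_n(1-\delta)})^2]$ vanish as $\delta\to0$. Letting $\delta=\delta_n\to0$ sufficiently slowly proves \eqref{P}.
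\end{proof}

\begin{proof}[Proof of Theorem \ref{three}]
Clearly (ii) implies (i). Suppose (iii). Since $A$ is monotone and the limit is continuous and starts at zero, \eqref{jumps} holds. Then \eqref{kernel}, Lemma \ref{spine}(3) and exchangeability give (i).

Now suppose (i). The limiting density of the two split times is
\[
3\int_0^1\frac{y^2(1-y)^2}{(1-ys)^2(1-yt)^2}\ud y,
\]
which is real-analytic on $(0,1)^2$. By the preceding proof, Proposition \ref{identify} applies. It remains to show that
\begin{equation}\label{deterministic}
R_n(\tau_n(t))\longrightarrow t\quad\text{in probability},\qquad t\in(0,1),
\end{equation}
for then (ii) follows from \eqref{randomclock}, and (iii) from \eqref{defR} and monotonicity.

Let $T$ be a subsequential limit in law of $R_n(\tau_n(t))$. Comparing \eqref{randomclock} with $(\mathrm U_3)$ gives
\[
\e[\Psi_3(0,T)]=\Psi_3(0,t),\qquad\e[\Psi_3(T,T)]=\Psi_3(t,t).
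\]
Let $b=b(y,s)=y(1-s)/(1-ys)$. Integrating $\partial_y(y(1-y)b)=2b-2yb-b^2$ over $(0,1)$ shows that $3\Psi_2(s)=2\Psi_3(0,s)+\Psi_3(s,s)$. Hence also $\e[\Psi_2(T)]=\Psi_2(t)$.

For $s<1$, let $\varrho(s)$ be the mean of the probability density on $(0,1)$ proportional to $-\partial_sb=y(1-y)(1-ys)^{-2}$. When $s<s'$, the ratio $(1-ys)/(1-ys')$ increases strictly with $y$. So $\varrho$ is strictly increasing. The function
\[
\phi(s)=\tfrac12\varrho(t)\Psi_2(s)-\tfrac13\Psi_3(0,s)=\int_0^1(\varrho(t)-y)\,b(y,s)\ud y
\]
is continuous on $[0,1]$, and $\phi'(s)$ has the sign of $\varrho(s)-\varrho(t)$. Its unique minimum is therefore at $t$. Since $\e[\phi(T)]=\phi(t)$, we get $T=t$ almost surely. This proves \eqref{deterministic}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{five}]
By Lemma \ref{binary}, \eqref{jumps} holds. Let $\mathcal A_v$ be the law of the path $A$ under $\Q^\theta_v$. For a function $\Phi$ of two paths, define
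\[
\langle\Phi\rangle=\frac12\Q\Big[\sum_m\sum_{v\in\Sib_m}w(v)\iint\Phi(F,G)\,\mathcal A_{U_m}(\mathrm dF)\,\mathcal A_v(\mathrm dG)\Big].
\]
This is integration against a measure of mass $\Q[A_n]\leq1/2$. By \eqref{sym}, the measure is invariant under exchanging $F$ and $G$. If $\Phi$ depends only on $F$, then
\begin{equation}\label{marginal}
\langle\Phi(F)\rangle=\Q\Big[\sum_m\Delta A_m\,\Phi\big((A-A_m)^+\big)\Big].
\end{equation}

There are $60$ labelled caterpillars with five leaves, and $30$ labelled binary trees whose root separates a triple from a pair. By Lemma \ref{recursion}, up to $o(1)$,
\begin{align*}
\mathrm{cat}_n&=40\Big\langle\sum_{i<j<l}\Delta F_i\Delta F_j\Delta F_l\Big\rangle,&
\mathrm{int}_n&=20\Big\langle\sum_{i<j<l}\Delta F_i\Delta G_j\Delta F_l\Big\rangle .
\end{align*}
Interpolate $F$ and $G$ linearly on $[0,n]$, and put $F^*=F_n-F$ and $G^*=G_n-G$. Replacing the two sums by $\int FF^*\ud F$ and $\int FF^*\ud G$ costs at most a constant times $(F_n+G_n)^2\max_j\Delta F_j$. This has vanishing integral, by symmetry, \eqref{marginal}, \eqref{jumps} and the Cauchy-Schwarz inequality. After symmetrising,
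\[
\mathrm{cat}_n-2\,\mathrm{int}_n=20\Big\langle\int(FF^*-GG^*)\ud(F-G)\Big\rangle+o(1).
\]
Put $D=F-G$ and $S=F+G$, and define $D^*,S^*$ likewise. Then $FF^*-GG^*=(SD^*+DS^*)/2$. Both $D$ and $S$ vanish at $0$, and both $D^*$ and $S^*$ vanish at $n$. Integration by parts gives
\[
\int SD^*\ud D=\frac12\int(D^*)^2\ud S,\qquad\int DS^*\ud D=\frac12\int D^2\ud S.
\]
Since $|\mathrm dD|\leq\mathrm dS$, we conclude that
\begin{equation}\label{sos}
\begin{split}
\mathrm{cat}_n-2\,\mathrm{int}_n&=5\Big\langle\int\big(D^2+(D^*)^2\big)\ud S\Big\rangle+o(1)\\
&\geq\frac53\big\langle\|F-G\|_\infty^3\big\rangle+o(1).
\end{split}
\end{equation}
This proves the inequality in the theorem.

The implications (c)$\Rightarrow$(b)$\Rightarrow$(a) are immediate. Suppose (a). By Proposition \ref{identify}, we only need to prove \eqref{P}. By \eqref{sos} and H\"older's inequality, $\langle\|F-G\|_\infty\rangle\to0$. Let
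\[
\delta_m=\inf_z\Q\big[\|A-z\|_\infty\mid\F_m\big],
\]
where $z$ runs over deterministic paths with rational values. This is a non-negative supermartingale with $\delta_n=0$.

Given $\F_m$, the path $A$ is known up to time $m$, and $(A-A_m)^+$ has law $\mathcal A_{U_m}$. So $\delta_m\leq\int\|F-G\|_\infty\mathcal A_{U_m}(\mathrm dF)$ for every path $G$. It follows that $\Q[\sum_m\Delta A_m\delta_m]\to0$.

For $\eta>0$, let $\sigma$ be the first $m$ with $A_m\geq\eta$, or $n$ if there is none. By optional stopping,
\[
\eta\,\Q[\delta_\sigma]\leq\Q[A_\sigma\delta_\sigma]\leq\Q\Big[\sum_{m\leq\sigma}\Delta A_m\delta_m\Big]\longrightarrow0.
\]
Jensen's inequality gives $\Q[\|A-\bar A\|_\infty\mid\F_\sigma]\leq2\delta_\sigma$, and $A_\sigma\leq\eta+\max_m\Delta A_m$. Letting $\eta=\eta_n\to0$ sufficiently slowly proves \eqref{P}.
\end{proof}

\section{Proof of Theorem \ref{regular}}

In this section \eqref{N} is not assumed. We begin with a criterion that needs only first moments and allows the process to depend on $n$. Suppose that $\mu_n<\infty$ and put $h(v)=\e_v[Z_n]$. Let $\hp$ be the size-biased law, obtained by taking $\theta=0$ in the definition of $\Q^\theta_\varnothing$. Parts (1) and (2) of Lemma \ref{spine} hold under $\hp$, with $h$ in place of $w$ and with the same proof. Put
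\[
W_m=\sum_{j=1}^m\sum_{v\in\Sib_j}h(v).
\]

\begin{proposition}\label{lln}
Suppose that, for some clock and some numbers $a=a_n>0$,
\begin{equation}\label{LLN}
\max_m\frac{h(U_m)}a+\max_m\Big|\frac{W_m}{2a}-r_n(m)\Big|\longrightarrow0\quad\text{in $\hp$-probability}.
\end{equation}
Then, for every $\lambda>0$,
\begin{equation}\label{vague}
\frac a{\mu_n}\e\big[1-e^{-\lambda Z_n/a}\big]\longrightarrow\frac\lambda{1+\lambda}.
\end{equation}
If moreover $\limsup_na\,\p(Z_n>0)/\mu_n\leq1$, then \eqref{N} holds, and so does $(\mathrm U_k)$ for every $k$.
\end{proposition}

\begin{proof}
Since $h(U_n)=1$, we have $a\to\infty$. Define
\[
\varphi_v(\lambda)=\frac{\e_v[Ze^{-\lambda Z/a}]}{h(v)},\qquad\varphi^*_m(\lambda)=\frac1{(1+\lambda(1-r_n(m)))^2}.
\]
Then $\e_v[1-e^{-\lambda Z/a}]=a^{-1}h(v)\int_0^\lambda\varphi_v$. By the spine decomposition,
\begin{equation}\label{product}
\varphi_{U_m}(\lambda)=\he\Big[e^{-\lambda/a}\prod_{j>m}\prod_{v\in\Sib_j}\Big(1-\frac{h(v)}a\int_0^\lambda\varphi_v\Big)\ \Big|\ \F_m\Big].
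\end{equation}
Let $H_j=h(U_j)+\Delta W_j$, which is the sum of $h$ over the children of $U_{j-1}$. Let $I_j=\indi\{W_{j-1}\leq3a,\ H_j\leq a\}$, so that $\sum_jI_j\Delta W_j\leq4a$. By \eqref{LLN}, $\max_jH_j/a\to0$ in probability, and all $I_j$ equal one with probability tending to one. Put
\[
\Gamma(\lambda)=\frac1a\sum_jI_j\sum_{v\in\Sib_j}h(v)\,|\varphi_v(\lambda)-\varphi^*_j(\lambda)|\leq4.
\]
By \eqref{LLN} and summation by parts, in probability and uniformly in $m$,
\begin{align*}
\sum_{j>m}\frac{\Delta W_j}a\int_0^\lambda\varphi^*_j&=\int_{r_n(m)}^1\frac{2\lambda\ud t}{1+\lambda(1-t)}+o(1)\\
&=-\log\varphi^*_m(\lambda)+o(1).
\end{align*}
Also $|\prod_i(1-x_i)-e^{-\sum_ix_i}|\leq\sum_ix_i^2$ for $x_i\in[0,1]$. Hence \eqref{product} gives, for all $m$,
\begin{equation}\label{phibound}
|\varphi_{U_m}(\lambda)-\varphi_m^*(\lambda)|\leq\he\Big[\int_0^\lambda\Gamma+\zeta(\lambda)\ \Big|\ \F_m\Big],
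\end{equation}
where $\zeta(\lambda)\in[0,1]$ does not depend on $m$ and tends to zero in probability. By \eqref{sym}, we may replace $\varphi_v$ by $\varphi_{U_j}$ in $\he[\Gamma(\lambda)]$. Since $I_j\Delta W_j$ is $\F_j$-measurable, it follows that
\[
\he[\Gamma(\lambda)]\leq4\int_0^\lambda\he[\Gamma(s)]\ud s+4\,\he[\zeta(\lambda)].
\]
Gronwall's lemma and dominated convergence give $\he[\Gamma(\lambda)]\to0$. Now \eqref{phibound} shows that $\varphi_\varnothing(\lambda)\to(1+\lambda)^{-2}$, and integration gives \eqref{vague}.

Under the additional hypothesis, letting $\lambda\to\infty$ in \eqref{vague} shows that $\p(Z>0)\sim\mu_n/a$. So $Z/a$ is asymptotically standard exponential under $\Q$. The law of $(T,U)$ under $\Q$ has density $(1+o(1))a/Z$ with respect to $\hp$. Thus $\max_jH_j/Z\to0$ in $\Q$-probability, and Markov's inequality gives \eqref{N}.

For $\theta=\lambda/a$ we have $w(v)=\lambda h(v)\varphi_v(\lambda)/(a\ell(v))$, with $1-\lambda h(v)/a\leq\ell(v)\leq1$. From \eqref{LLN} and $\Gamma(\lambda)\to0$ we get, in $\hp$-probability,
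\[
A_{\tau_n(t)}\longrightarrow\int_0^t\frac{\lambda\ud s}{(1+\lambda(1-s))^2}=\frac{y(1-y)t}{1-yt},\qquad y=\frac\lambda{1+\lambda}.
\]
The same holds under $\Q(\,\cdot\mid\theta=\lambda/a)=\Q^{\lambda/a}_\varnothing$, whose density with respect to $\hp$ is at most $1/\varphi_\varnothing(\lambda)$. Finally, the density of $a\theta$ under $\Q$ is $\mu_n\varphi_\varnothing(\lambda)/(a\,\p(Z>0))$. It converges to $(1+\lambda)^{-2}$, under which $y$ is uniform. By Scheff\'e's lemma, condition (iii) of Theorem \ref{three} holds.
\end{proof}

\begin{proof}[Proof of Theorem \ref{regular}]
The constants $c,C$, and those implicit in $\asymp$, depend only on the constant in \eqref{B} and on $c_{1/2}$.

\emph{Step 1: first estimates.} Averaging over the particles of generation $m$ and using \eqref{B}, we get $h_{m,n}(x)\asymp\mu_n/\mu_m$. In particular, $\e[\chi_m(x)]\asymp\mu_m/\mu_{m-1}$. Summing over distinct children $u,v$, we have
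\begin{equation}\label{drift}
\he[\Delta W_m\mid\F_{m-1}]=\frac{\e_{U_{m-1}}\big[\sum_{u\neq v}h(u)h(v)\big]}{h(U_{m-1})}\asymp\mu_n\gamma_m .
\end{equation}
Since $\he[W_n]=\he[Z_n-1]=2a_n$, it follows that $\kappa_n\asymp\rho_n$. Thus $\kappa_n$ increases to infinity and $\mu_n\kappa_n\to\infty$, so that
\[
\eta_n:=\max_{0\leq m\leq n}\frac1{\mu_m\kappa_n}\longrightarrow0,\qquad h_{m,n}(x)\leq C\eta_na_n .
\]
Condition \eqref{star} with $\epsilon=1/2$ gives $\e[\chi(\chi-1)]\leq C\,\e[\chi](1+\e[\chi])$. Hence $\gamma_m\leq C(\mu_m^{-1}+\mu_{m-1}^{-1})\leq C\eta_n\kappa_n$ for $m\leq n$. Therefore $r_n(m):=\he[W_m]/(2a_n)$ is a clock, with increments $\asymp\gamma_m/\kappa_n$. We also have
\begin{equation}\label{forget}
\max_{m\leq n}\sum_{j\leq m}\gamma_jd_{j,m}=o(\kappa_n).
\end{equation}
Indeed, for $\delta\in(0,1)$, the terms with $\kappa_m-\kappa_j\leq\delta\kappa_n$ add up to at most $(\delta+C\eta_n)\kappa_n$. For the other terms, $\kappa_j\leq(1-\delta)\kappa_m$ and $\kappa_m\geq\delta\kappa_n$, so $d_{j,m}\to0$ uniformly by \eqref{M}.

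\emph{Step 2: the law of large numbers.} Fix $\epsilon>0$ and let $Y_m$ be the type of $U_m$. Set $\xi_m=\Delta W_m/a_n$ if the number of children of $U_{m-1}$ is at most $c_\epsilon(1+h_{m-1,m}(Y_{m-1}))$, and $\xi_m=0$ otherwise. By Step 1, \eqref{star} and the computation in \eqref{drift},
\[
\xi_m\leq Cc_\epsilon\eta_n,\qquad\sum_{m\leq n}\he[\Delta W_m/a_n-\xi_m]\leq C\epsilon .
\]
Moreover, $\he[\xi_m\mid\F_{m-1}]$ is a function of $Y_{m-1}$ bounded by $C\gamma_m/\kappa_n$. For $j<m$, the law of $Y_{m-1}$ given $\F_j$ is $\pi_{j,m-1}(Y_j,\cdot)$ reweighted by $h_{m-1,n}$. By \eqref{B}, any two such laws are within $Cd_{j,m-1}$ in total variation. Hence
\[
|\mathrm{Cov}(\xi_j,\xi_m)|\leq C\kappa_n^{-2}\gamma_j\gamma_md_{j,m-1},\qquad\sum_{m\leq n}\he[\xi_m^2]\leq Cc_\epsilon\eta_n .
\]
By \eqref{forget}, the variances of the partial sums of $\xi$ tend to zero uniformly. As $\epsilon$ was arbitrary, $\max_m\he|W_m/(2a_n)-r_n(m)|\to0$. Monotonicity and the vanishing increments of $r_n$ now give \eqref{LLN}. In particular, \eqref{vague} holds.

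\emph{Step 3: the time change.} Summing over distinct siblings $u,v$ of generation $j$,
\[
\rho_nr_n(m)=\sum_{j\leq m}\e\Big[\sum_{u\neq v}\frac{h_{j,n}(u)}{\mu_n}\frac{h_{j,n}(v)}{\mu_n}\Big],
\]
where $h_{j,n}$ is evaluated at the types. The $j$th term is $\asymp\gamma_j$, and replacing $n$ by $m$ on the right gives $\rho_m$. Now
\[
\frac{h_{j,n}(x)}{h_{j,m}(x)}=\int h_{m,n}(y)\,\pi_{j,m}(x,\mathrm dy).
\]
By \eqref{B}, this ratio varies with $x$ by a factor $1+O(d_{j,m})$, and $\mu_n/\mu_m$ is a weighted average of its values. So $h_{j,n}/\mu_n=(1+O(d_{j,m}))\,h_{j,m}/\mu_m$. With \eqref{forget}, this gives
\begin{equation}\label{sameclock}
\max_{m\leq n}|r_n(m)-\rho_m/\rho_n|\longrightarrow0.
\end{equation}

\emph{Step 4: the survival probability.} Let $u_m(x)$ be the probability that a particle of type $x$ in generation $m$ has descendants in generation $n$. Put $K_m=\sup_xu_m(x)/h_{m,n}(x)$. Then $K_m\mu_n/\mu_m\leq C$.

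Take a parent of type $x$ in generation $m-1$. Retain its children $v$ independently, with probabilities $\min(1,K_mh(v))$, and let $N$ be the number retained. These probabilities dominate the survival probabilities of the children. They are also at least $p:=cK_m\mu_n/\mu_m$, for $c$ small enough. Therefore
\begin{align*}
u_{m-1}(x)&\leq\p(N\geq1)=\e[N]-\e[(N-1)^+]\\
&\leq K_mh_{m-1,n}(x)-\e\big[(\mathrm{Bin}(\chi_m(x),p)-1)^+\big].
\end{align*}
For $l\geq2$ we have $\e[(\mathrm{Bin}(l,p)-1)^+]\geq c(lp)^2/(1+lp)$. To see this, use the probability of the value $2$ when $lp\leq2$, and the lower bound $lp-1$ otherwise. By \eqref{star}, the values $2\leq l\leq c_{1/2}(1+\e[\chi_m(x)])$ carry at least half of $\e[\chi_m(x)^2;\chi_m(x)\geq2]$. Using \eqref{B}, we obtain
\[
K_m-K_{m-1}\geq\frac{cK_m^2\mu_n\gamma_m}{1+K_m\mu_n/\mu_{m-1}},
\]
and hence
\[
\frac1{K_{m-1}}-\frac1{K_m}\geq\frac{c\mu_n\gamma_m}{K_{m-1}/K_m+K_{m-1}\mu_n/\mu_{m-1}}\geq c'\mu_n\gamma_m .
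\]
Summation gives $u_m(x)\leq C/(\mu_m(\kappa_n-\kappa_m))$.

Fix $t\in(0,1)$ and let $m$ be the last index with $r_n(m)\leq t$. Then $m\to\infty$ and $\kappa_n-\kappa_m\geq c(1-t)\kappa_n$, so $u_m(x)\leq C_t/a_m$ for some constant $C_t$. By \eqref{vague} at generation $m$ and \eqref{sameclock}, for large $n$,
\[
\p(Z_n>0)\leq\e\big[1-e^{-2C_tZ_m/a_m}\big]\leq\frac{2+o(1)}{\rho_m}=\frac{2+o(1)}{t\rho_n}.
\]
Letting $t\uparrow1$ gives $\limsup_na_n\p(Z_n>0)/\mu_n\leq1$.

Proposition \ref{lln} now yields \eqref{N} and $(\mathrm U_k)$ for the clock $r_n$. By \eqref{sameclock} and the continuity of $\Psi_k$, we may replace $r_n(m)$ by $\rho_m/\rho_n$ in the definition of $\tau_n$.
\end{proof}

\section{Appendix}

Both examples are built from the Galton-Watson tree with critical geometric offspring law. By Theorem \ref{regular}, this tree satisfies $(\mathrm U_k)$ for all $k$ with the linear clock.

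\begin{proof}[Proof of Proposition \ref{sharp}]
(1) Let $N=\lfloor n/3\rfloor$. Up to generation $N$, reproduction is critical geometric. Each particle of generation $N$ tosses a fair coin, which its descendants inherit. After heads, generations $N+1,\dots,2N$ are produced geometrically. After tails, generations $2N+1,\dots,3N$ are. In all remaining steps a particle has exactly one child.

Contracting these remaining steps leaves a geometric tree with $2N$ generations, independent of the coins. All offspring means are one and $Z_n\to\infty$ given survival, so \eqref{N} holds. The split time of a pair, divided by $n$, has an atomless limit. Hence
\[
r_n(m)=\Psi_2^{-1}\big(\p(\psi_1>m\mid Z_n\geq2)\big)
\]
is a clock for which $(\mathrm U_2)$ holds.

Contraction preserves unranked trees, and ties between split times have vanishing probability. For $k\leq4$, exchangeability then determines the ranked law, which therefore converges to Kingman's. Also $\mathrm{cat}_n\to1/3$.

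Consider five particles whose first split separates a triple from a pair. Let $l$ be the number of split times later than $N$. Given $l$, the contracted tree is interlaced with asymptotic probability $1/3$.
\begin{itemize}
\item If $l\in\{0,1,4\}$, contraction does not change the ranking.
\item If $l=2$ and both late splits belong to the triple, the same is true. If one belongs to the pair and one to the triple, their two orders are equally likely in both trees.
\item If $l=3$, the pair and the triple carry independent coins. When these differ, interlacing is impossible.
\end{itemize}
The last case has positive limiting probability. So $\lim_n\mathrm{int}_n<1/6$.

(2) List generation $n$ of the geometric tree in planar order, given survival. Call the number of generations back to the common ancestor of two neighbours their \emph{depth}. By the linear fractional case of \cite{LP}, the successive depths are distributed as independent copies of a variable $D$ with $\p(D>d)=1/(d+1)$, stopped just before the first value above $n$.

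Let $\mathcal E$ be the event that exactly one depth exceeds $n/2$, and that the numbers $z_1,z_2$ of particles on its two sides lie in $[n,2n]$. Its probability is bounded away from zero. Condition on $\mathcal E$, on that depth and on $z_1,z_2$. The remaining depths are then independent copies of $D$ conditioned on $D\leq n/2$.

Call two particles \emph{close} if they have a common ancestor within $n/4$ generations. Let $F_i$ be the proportion of close ordered pairs on side $i$. With probability bounded away from zero, all depths on that side are at most $n/4$, and then $F_i=1$. With probability bounded away from zero, a larger depth occurs in its middle third, and then $F_i\leq3/4$.

On $\mathcal E$, replace the independent coupling of the two sides by one with the same conditional marginals under which $F_1$ and $F_2$ are comonotone. Their conditional covariance is now bounded away from zero. The genealogy of three particles depends on the internal structure of at most one side. Its law is therefore unchanged, and $(\mathrm U_3)$ holds.

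For four particles drawn with replacement, consider the probability that the first two are close and the last two are close. On $\mathcal E$, its conditional value increases by
\[
\frac{2z_1^2z_2^2}{(z_1+z_2)^4}\,\mathrm{Cov}(F_1,F_2),
\]
which is bounded away from zero. Off $\mathcal E$ it is unchanged. Hence $(\mathrm U_4)$ fails.

Finally, the modified tree is a branching process with types: the root draws the whole tree, and every other particle carries its own subtree as its type.
\end{proof}

\end{document}
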